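\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{lmodern,amssymb,mathtools,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\OM}{\Omega^{\mathrm{M}}_{*,\eps}}
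\newcommand{\tu}{\tilde{u}}
\newcommand{\tn}[1]{\lvert\kern-0.25ex\lvert\kern-0.25ex\lvert #1\rvert\kern-0.25ex\rvert\kern-0.25ex\rvert}

\title{Effective transmission through evolving channels:\\ a proof by stability and consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix, G\"otzmann, Peter and Pietschmann derived an effective interface model for a semilinear reaction--diffusion--advection system in two bulk regions joined by thin, evolving channels. We give a short proof of their theorem. After unfolding, the microscopic problem is a nonconforming approximation of the macroscopic one, and a single energy estimate compares the two solutions. No shift estimates or compact embeddings are needed. The hypotheses on shifts of the data can therefore be dropped, and the gradients converge strongly as well. We state explicitly the convergence of the surface element on the channel walls, which the original proof also uses, and show that the theorem fails without it.
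\end{abstract}

\tableofcontents

\section{Introduction}
A membrane pierced by many narrow channels controls the exchange of solutes between the regions on either side of it. In cell membranes and in filters, the channels change shape while this exchange takes place. Since resolving every channel is expensive, one would like to replace the membrane by an interface carrying suitable transmission conditions.

Fix, G\"otzmann, Peter and Pietschmann \cite{FGPP} carried out this reduction for $m$ concentrations $u_{j\eps}$ in two bulk regions $\Omega_\eps^\pm$ and in an array $\OM(t)$ of channels of size $\eps$. The walls $N_\eps(t)$ of the channels move with a prescribed velocity $b_\eps^\M$, and
\begin{equation}\label{eq:micro}
\left\{\begin{aligned}
\p_t u_{j\eps}^\pm-\nabla\cdot(D_j^\pm\nabla u_{j\eps}^\pm-u_{j\eps}^\pm q_j^\pm)&=f_j(u_\eps^\pm)&&\text{in }\Omega_\eps^\pm,\\
\tfrac1\eps\p_t u_{j\eps}^\M-\nabla\cdot(\eps D_{j\eps}^\M\nabla u_{j\eps}^\M-u_{j\eps}^\M q_{j\eps}^\M)&=\tfrac1\eps g_j(u_\eps^\M)&&\text{in }\OM(t),\\
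-(\eps D_{j\eps}^\M\nabla u_{j\eps}^\M-u_{j\eps}^\M q_{j\eps}^\M+\tfrac1\eps u_{j\eps}^\M b_\eps^\M)\cdot\nu&=h_j(u_\eps^\M)&&\text{on }N_\eps(t).
\end{aligned}\right.
\end{equation}
Concentrations and normal fluxes are continuous at the channel openings, and there is no flux through the remaining boundary. Their main result \cite[Theorem~4.8, with Corollaries~4.6, 4.10 and Lemma~4.7]{FGPP} is that, as $\eps\to0$, the solutions converge to the unique solution of two bulk problems coupled through one cell problem at each point of the interface. The purpose of this paper is to prove that result more simply.

\paragraph{Mathematical approach and contributions}
The difficulty lies in the nonlinear terms: the energy does not control how the solution varies from one channel to the next. In \cite{FGPP}, the missing compactness is obtained from localised estimates for shifts of the solution, a duality argument for the time derivative of its unfolding, and a Kolmogorov--Simon criterion in fractional Sobolev spaces.

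We start from the limit problem instead. After unfolding, the microscopic problems ($\eps>0$) and the macroscopic problem ($\eps=0$) all read $\p_t(J_\eps u)+a_\eps(u,\cdot)=0$, where $J_\eps$ is the Jacobian of the deformation. The proof has three steps.
\begin{itemize}
\item \emph{Stability.} One monotonicity inequality solves all these problems. It also bounds the distance of any function from the solution by its residual, uniformly in $\eps$ (Lemma~\ref{lem:stab}).
\item \emph{Approximation.} The macroscopic solution is close to functions which are admissible for the microscopic problem (Lemmas~\ref{lem:spaces} and~\ref{lem:comp}). An explicit corrector accounts for the oscillations of $J_\eps$.
\item \emph{Consistency.} These functions have a small residual (Theorem~\ref{thm:main}). In this step the nonlinearities are evaluated at the fixed macroscopic solution, so weak convergence of the test functions is enough.
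\end{itemize}
No result of \cite{FGPP} is used. The four hypotheses on shifts made there become unnecessary, and we obtain strong convergence in the full energy norm.

\paragraph{Literature}
Pulling an evolving microstructure back to a periodic one goes back to \cite{Pet07}; see \cite{GNP21} for nonlinear transport in perforated domains. For fixed layers and fixed channels with critical diffusivity, the effective model was derived in \cite{NJ07} and \cite{GN21}, by the shift method which \cite{FGPP} extends. From \cite{FGPP} we take the model, the scaled spaces, and the ideas of working with the unknown $J_\eps u$ and of writing $\p_tJ_\eps$ as a divergence.

The closest work in method is that of Mielke, Reichelt and Thomas \cite{MRT14}. For reaction--diffusion systems with slow diffusion in a fixed bulk domain, they replace compactness by a Gronwall estimate for the difference between the unfolded solution and the two-scale limit. We follow this idea. Eden \cite{Ede26} also uses a stability result to obtain strong convergence, in a two-phase problem with evolving inclusions. That stability and consistency imply convergence is the classical principle of \cite{LR56}. The two properties in Lemma~\ref{lem:spaces} are those of Mosco convergence \cite{Mos69} and of Stummel's criterion for nonconforming methods \cite{Stu79}; see \cite{Toe26} for linear non-symmetric forms on varying spaces. Our contribution is to carry out this scheme for moving channels with wall reactions, with no regularity of the limit beyond the energy class.

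\paragraph{Structure of the paper}
Section~\ref{sec:model} fixes the geometry and the hypotheses. Existence and stability are proved in Section~\ref{sec:exist}, and the limit is taken in Section~\ref{sec:limit}. Appendix~\ref{app:wall} contains the example concerning the channel walls.

\paragraph{Notation}
We write $x=(x',x_n)$, and $\nu$ is the outer unit normal of the domain at hand. The constants in $\lesssim$ and $\simeq$ do not depend on $\eps$, on $t$, or on the parameter $\delta$ of Section~\ref{sec:limit}. For a Gelfand triple $V\hookrightarrow L\hookrightarrow V'$ of separable Hilbert spaces, let $W(V)=L^2(0,T;V)\cap H^1(0,T;V')$. Besides elementary properties of Sobolev spaces, we use three textbook facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The space $W(V)$ embeds continuously into $C^0([0,T];L)$, the polynomials in $t$ with coefficients in $V$ are dense in it, and $\frac{\dd}{\dd t}(v,w)_L=\langle\p_tv,w\rangle+\langle\p_tw,v\rangle$ for $v,w\in W(V)$ \cite[Proposition~23.23]{Zei90}.
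\item\label{F2} Let $A(t)\colon V\to V'$ be weakly measurable in $t$, and Lipschitz continuous and strongly monotone uniformly in $t$, with $A(\cdot)0\in L^2(0,T;V')$. Then $\p_ty+A(t)y=0$ has a solution in $W(V)$ for every initial value in $L$ \cite[Theorem~30.A]{Zei90}.
\item\label{F3} On a bounded Lipschitz domain $U$, one has $\|v\|_{L^2(\p U)}^2\le C_U\|v\|_{L^2(U)}\|v\|_{H^1(U)}$ for $v\in H^1(U)$ \cite[Theorem~1.5.1.10]{Gri85}.
\end{enumerate}

\section{The microscopic model}\label{sec:model}

\paragraph{The reference geometry}
Fix $n\ge2$ and $H,T>0$, and let $\eps\to0$ along a sequence with $1/\eps\in\mathbb N$ and $2\eps<H$. Put $Y=(0,1)^{n-1}$ and $Z=Y\times(-1,1)$, and identify the interface $\Sigma=Y\times\{0\}$ with $Y$. The bulk regions are $\Omega_\eps^+=Y\times(\eps,H)$ and $\Omega_\eps^-=Y\times(-H,-\eps)$, and $\Omega^\pm=\Omega_0^\pm$.

The reference channel is a Lipschitz domain $Z_*\subset Z$. Its openings $S_*^\pm=\p Z_*\cap\{z_n=\pm1\}$ are Lipschitz domains in $\R^{n-1}$ of positive measure, and its wall $N=\p Z_*\setminus(S_*^+\cup S_*^-)$ stays away from the lateral boundary of $Z$. Taking the union of the images of $Z_*$, $N$ and $S_*^\pm$ under the maps $z\mapsto\eps(k',0)+\eps z$, $k'\in\{0,\dots,1/\eps-1\}^{n-1}$, gives $\OM$, $N_\eps$ and $S_{*,\eps}^\pm$. The domain $\Omega_\eps$ consists of $\Omega_\eps^\pm$ and $\OM$, joined along $S_{*,\eps}^\pm$.

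\paragraph{Unfolding}
For a function $v$ on $\OM$ or $N_\eps$, possibly depending on time, let
\[
\cT_\eps v(x',z)=v\bigl(\eps(\lfloor x'/\eps\rfloor,0)+\eps z\bigr),\qquad x'\in\Sigma,\quad z\in Z_*\text{ or }z\in N.
\]
Rescaling each cell gives
\begin{equation}\label{eq:unfold}
\int_{\Sigma\times Z_*}\cT_\eps v=\frac1\eps\int_{\OM}v,\qquad
\int_{\Sigma\times N}\cT_\eps v=\int_{N_\eps}v,\qquad
\nabla_z\cT_\eps v=\cT_\eps(\eps\nabla v).
\end{equation}
\emph{Strong two-scale convergence} of $v_\eps$ to $v_0$, in the channels or on the walls, means that $\cT_\eps v_\eps\to v_0$ in $L^2((0,T)\times\Sigma\times Z_*)$ or in $L^2((0,T)\times\Sigma\times N)$. This is the standard reformulation of the definition by oscillating test functions and convergence of norms \cite{NJ07,CDG18}. The two agree by \eqref{eq:unfold}, because the unfolding of $\phi(t,x',x/\eps)$ tends to $\phi$ uniformly when $\phi$ is continuous and $Y$-periodic in $z'$.

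\paragraph{Assumptions on the transformation}
The moving channels are $\OM(t)=\psi_\eps(t,\OM)$, where $\psi_\eps(t,\cdot)$ is a $C^1$-diffeomorphism which is injective up to the boundary, and $b_\eps^\M=\p_t\psi_\eps\circ\psi_\eps^{-1}$. We extend $\psi_\eps$ to $\Omega_\eps^\pm$ by the identity and write $F_\eps=\mathrm D_x\psi_\eps$ and $J_\eps=\det F_\eps$.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} The functions $\psi_\eps$ and $J_\eps$ are of class $C^1$ on $[0,T]\times\overline{\Omega_\eps}$, and
\[
\eps^{-1}|\psi_\eps-\id|+\eps^{-1}|\p_t\psi_\eps|+|F_\eps|+\eps|\nabla J_\eps|\lesssim1,\qquad J_\eps\simeq1.
\]
In particular, $\psi_\eps=\id$ and $J_\eps=1$ on $S_{*,\eps}^\pm$.
\item\label{H2} There is $\psi_0\in C^0(\overline\Sigma;C^1([0,T]\times\overline{Z_*})^n)$ such that each $\psi_0(t,x',\cdot)$ is injective on $\overline{Z_*}$ and a $C^1$-diffeomorphism of $Z_*$ onto a set $Z_*(t,x')$. With $F_0=\mathrm D_z\psi_0$ and $J_0=\det F_0$, we have the strong two-scale limits
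\[
\eps^{-1}(\psi_\eps-\id)\to\psi_0-\id,\qquad F_\eps\to F_0,\qquad\eps^{-1}\p_t\psi_\eps\to\p_t\psi_0\qquad\text{in the channels.}
\]
\item\label{H3} On the walls, $|F_\eps^{-\top}\nu|\to|F_0^{-\top}\nu|$ in the strong two-scale sense.
\end{enumerate}

\paragraph{Assumptions on the data}
Let $\bar D_{j\eps}^\M=D_{j\eps}^\M\circ\psi_\eps$ and $\bar q_{j\eps}^\M=q_{j\eps}^\M\circ\psi_\eps$. The initial value, pulled back by $\psi_\eps(0,\cdot)$, is denoted by $\tilde U_{\eps,0}=(U_0^+,\tilde U_{\eps,0}^\M,U_0^-)$.
\begin{enumerate}[label=(H\arabic*),resume]
\item\label{H4} The coefficients $D_j^\pm,q_j^\pm$ on $(0,T)\times\Omega^\pm$ and $\bar D_{j\eps}^\M,\bar q_{j\eps}^\M$ on $(0,T)\times\OM$ are measurable and uniformly bounded. The matrices $D_j^\pm$ and $\bar D_{j\eps}^\M$ are uniformly elliptic.
\item\label{H5} The maps $f,g,h\colon(0,T)\times\R^m\to\R^m$ are measurable in $t$. Uniformly in $t$, they are globally Lipschitz continuous in the second variable and bounded at $0$. We suppress the argument $t$.
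\item\label{H6} We have $U_0^\pm\in L^2(\Omega^\pm)^m$. In the strong two-scale sense, $\bar D_{j\eps}^\M\to\bar D_{j0}^\M$, $\bar q_{j\eps}^\M\to\bar q_{j0}^\M$ and $J_\eps(0)\tilde U_{\eps,0}^\M\to J_0(0)\tilde U_{0,0}^\M$, where $\tilde U_{0,0}^\M\in L^2(\Sigma\times Z_*)^m$.
\end{enumerate}

\begin{rem}[Comparison with the original hypotheses]\label{rem:hyp}
Conditions \ref{H1}, \ref{H2} and \ref{H4}--\ref{H6} are contained in (T1), (T2), (T4), (D1)--(D4) and (A1)--(A3) of \cite{FGPP}. We omit the shift conditions (T3) and (S1)--(S3), and the bound on $\p_tJ_\eps$ in (T2).

Condition \ref{H3} follows from (T4) if the convergence of $F_\eps^{-1}$ required there is read in both senses of \cite[Definition~4.1]{FGPP}, in the channels and on the walls. It is not listed separately in \cite{FGPP}, but it is used in the proof of Theorem~4.8 there, to pass to the limit in the wall integral. If (T4) is read in the channels only, then the theorem is false without a further condition on the walls; see Appendix~\ref{app:wall}.
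\end{rem}

\section{Existence of solutions and a stability estimate}\label{sec:exist}
Pulling \eqref{eq:micro} back to $\OM$ produces the coefficients
\begin{equation}\label{eq:coeff}
\begin{aligned}
B_\eps&=J_\eps F_\eps^{-1}\,\eps^{-1}\p_t\psi_\eps,&\qquad K_{j\eps}&=J_\eps F_\eps^{-1}\bar D_{j\eps}^\M F_\eps^{-\top},\\
Q_{j\eps}&=J_\eps F_\eps^{-1}\bar q_{j\eps}^\M-B_\eps,&\sigma_\eps&=J_\eps|F_\eps^{-\top}\nu|.
\end{aligned}
\end{equation}
The same formulae, with $\p_t\psi_0$ in place of $\eps^{-1}\p_t\psi_\eps$, define $B_0$, $K_{j0}$, $Q_{j0}$ and $\sigma_0$. Let $\cH_\eps=H^1(\Omega_\eps)^m$. As pivot space we take $\cL_\eps=L^2(\Omega_\eps)^m$, with the weight $1/\eps$ on $\OM$. The notion of solution is that of \cite[Definition~3.1]{FGPP}.

\begin{definition}[Microsolution]\label{def:sol}
A microsolution is a function $\tu_\eps\in L^2(0,T;\cH_\eps)$ with $J_\eps\tu_\eps\in W(\cH_\eps)$ and $(J_\eps\tu_\eps)(0)=J_\eps(0)\tilde U_{\eps,0}$ such that, for all $\phi\in\cH_\eps$ and almost all $t$,
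\begin{multline*}
\langle\p_t(J_\eps\tu_\eps),\phi\rangle
+\sum_{j,\pm}\int_{\Omega_\eps^\pm}(D_j^\pm\nabla\tu_{j\eps}-\tu_{j\eps}q_j^\pm)\cdot\nabla\phi_j
+\sum_j\int_{\OM}(\eps K_{j\eps}\nabla\tu_{j\eps}-\tu_{j\eps}Q_{j\eps})\cdot\nabla\phi_j\\
=\sum_\pm\int_{\Omega_\eps^\pm}f(\tu_\eps)\cdot\phi+\frac1\eps\int_{\OM}J_\eps g(\tu_\eps)\cdot\phi-\int_{N_\eps}\sigma_\eps h(\tu_\eps)\cdot\phi.
\end{multline*}
\end{definition}

\subsection{A common form for the microscopic and macroscopic problems}
\emph{From now on, functions on $\OM$ and $N_\eps$, including the coefficients, are identified with their unfoldings.} For $\eps\ge0$, a triple $v=(v^+,v^\M,v^-)$ is then a function on the disjoint union
\[
\Xi_\eps=\Omega_\eps^+\sqcup(\Sigma\times Z_*)\sqcup\Omega_\eps^-\subset\Xi_0 .
\]
On $\Xi_\eps$, the symbol $\nabla$ stands for $\nabla_x$ in the bulk and for $\nabla_z$ on $\Sigma\times Z_*$. Let $(\cdot,\cdot)_\eps$ and $|\cdot|_\eps$ be the scalar product and the norm of $L^2(\Xi_\eps)$, and put
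\[
\cX_\eps=\bigl[H^1(\Omega_\eps^+)\times L^2(\Sigma;H^1(Z_*))\times H^1(\Omega_\eps^-)\bigr]^m,\qquad
\|v\|_\eps^2=|v|_\eps^2+|\nabla v|_\eps^2,\qquad
\tn{v}_\eps^2=\int_0^T\|v\|_\eps^2\dd t.
\]
Elements of $\cX_0$ are regarded as elements of $\cX_\eps$ by restriction, which does not increase these norms.

Let $\Pi_\eps$ average in $x'$ over each cube $\eps(k'+Y)$. For any separable Hilbert space $E$, this is an orthogonal projection in $L^2(\Sigma;E)$. It tends strongly to $\Pi_0:=I$, as one checks on continuous functions. Set
\[
\gamma_\eps^\pm v^\pm(x',z)=v^\pm(\eps\lfloor x'/\eps\rfloor+\eps z',\pm\eps),\qquad\gamma_0^\pm v^\pm(x',z)=v^\pm(x',0).
\]
Under our identification,
\[
\cL_\eps=\{v\in L^2(\Xi_\eps)^m:\Pi_\eps v^\M=v^\M\},\qquad
\cH_\eps=\{v\in\cX_\eps\cap\cL_\eps:v^\M=\gamma_\eps^\pm v^\pm\text{ on }\Sigma\times S_*^\pm\}.
\]
We use these formulae also for $\eps=0$; then $\cH_0$ is the macroscopic solution space of \cite{FGPP}. With the norms $\|\cdot\|_\eps$ and $|\cdot|_\eps$, we have a Gelfand triple $\cH_\eps\hookrightarrow\cL_\eps\hookrightarrow\cH_\eps'$ for each $\eps\ge0$.

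In the bulk, put $(J_\eps,K_{j\eps},Q_{j\eps})=(1,D_j^\pm,q_j^\pm)$ and $G=f$. On $\Sigma\times Z_*$, put $G=g$. For all $u,\phi\in\cX_\eps$, whether or not they lie in $\cH_\eps$, define the time-dependent form
\[
a_\eps(u,\phi)=\sum_j\int_{\Xi_\eps}(K_{j\eps}\nabla u_j-u_jQ_{j\eps})\cdot\nabla\phi_j-\int_{\Xi_\eps}J_\eps G(u)\cdot\phi+\int_{\Sigma\times N}\sigma_\eps h(u)\cdot\phi .
\]
Write $w_\eps^0=J_\eps(0)\tilde U_{\eps,0}$. By \eqref{eq:unfold}, Definition~\ref{def:sol} asks for $\tu_\eps\in L^2(0,T;\cH_\eps)$ with
\begin{equation}\label{eq:P}
J_\eps\tu_\eps\in W(\cH_\eps),\qquad
\p_t(J_\eps\tu_\eps)+a_\eps(\tu_\eps,\cdot)=0\ \text{ in }L^2(0,T;\cH_\eps'),\qquad
(J_\eps\tu_\eps)(0)=w_\eps^0.
\tag{$\mathrm P_\eps$}
\end{equation}
Problem $(\mathrm P_0)$ is the macroscopic problem of \cite[Theorem~4.8]{FGPP}; it is written out in \eqref{eq:macro} below.

\begin{lemma}[The coefficients]\label{lem:coeff}
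The following hold, with constants independent of $\eps\ge0$.
\begin{enumerate}[label=(\roman*)]
\item\label{c1} The coefficients $J_\eps$, $B_\eps$, $K_{j\eps}$, $Q_{j\eps}$, $\sigma_\eps$ are bounded, and $K_{j\eps}$ is elliptic. As $\eps\to0$, they converge in measure to the coefficients with index $0$.
\item\label{c2} We have $J_\eps\simeq1$ and $|\nabla J_\eps|\lesssim1$. For almost every $t$, multiplication by $J_\eps(t)$ or by $1/J_\eps(t)$ is bounded on $\cX_\eps$ and preserves $\cH_\eps$.
\item\label{c3} For almost every $x'$, we have $\p_tJ_\eps=\nabla_z\cdot B_\eps$ in distributions on $(0,T)\times Z_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
The volume coefficients are polynomials in $F_\eps$, $1/J_\eps$, $\eps^{-1}\p_t\psi_\eps$, $\bar D_{j\eps}^\M$ and $\bar q_{j\eps}^\M$, which are bounded and converge in measure. For $\eps>0$, the bounds and the ellipticity follow from \ref{H1}, \ref{H4} and \eqref{eq:unfold}. They pass to the limit, in the case of $\nabla_zJ_\eps$ by weak-$*$ convergence.

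Applying \ref{F3} to $J_\eps-J_0$ now shows that $J_\eps\to J_0$ in $L^2((0,T)\times\Sigma\times\p Z_*)$. With \ref{H3}, this gives $\sigma_\eps\to\sigma_0$ in measure. It also gives $J_0=1$ on $S_*^\pm$. Hence, for all $\eps\ge0$, we have $J_\eps=1$ on $S_*^\pm$ and $\Pi_\eps J_\eps=J_\eps$, and \ref{c2} follows from the product rule.

Finally, fix $x'$. Then $J_\eps=\det\mathrm D_z\Psi$ and $B_\eps=\operatorname{adj}(\mathrm D_z\Psi)\p_t\Psi$ for a $C^1$ map $\Psi(t,z)$, namely $\eps^{-1}\cT_\eps\psi_\eps$ or $\psi_0$. For smooth $\Psi$, \ref{c3} is Jacobi's formula combined with Piola's identity. It extends to $C^1$ maps by mollification.
\end{proof}

\subsection{Stability}
\begin{lemma}[Continuity and monotonicity]\label{lem:mono}
There are $\alpha,\lambda>0$ such that, for all $\eps\ge0$, almost all $t$ and all $u,v,\phi\in\cX_\eps$,
\begin{align}
|a_\eps(u,\phi)-a_\eps(v,\phi)|&\lesssim\|u-v\|_\eps\|\phi\|_\eps,\qquad|a_\eps(0,\phi)|\lesssim\|\phi\|_\eps,\label{eq:lip}\\
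a_\eps(u,e)-a_\eps(v,e)&\ge\alpha\|e\|_\eps^2-\lambda|e|_\eps^2,\qquad\text{where }e=J_\eps(u-v).\label{eq:mono}
\end{align}
\end{lemma}
\begin{proof}
Integrating \ref{F3} over $\Sigma$ gives $\|\phi\|_{L^2(\Sigma\times N)}^2\lesssim|\phi|_\eps\|\phi\|_\eps$. Together with \ref{H5} and the bounds on the coefficients, this proves \eqref{eq:lip}.

Put $d=u-v$, so that $\nabla e_j=J_\eps\nabla d_j+d_j\nabla J_\eps$. The left-hand side of \eqref{eq:mono} contains the term $\sum_j\int_{\Xi_\eps}J_\eps K_{j\eps}\nabla d_j\cdot\nabla d_j\gtrsim|\nabla d|_\eps^2$. Every other term, including the wall integral, is bounded in modulus by $C|d|_\eps\|d\|_\eps$. Young's inequality gives the lower bound $c\|d\|_\eps^2-C|d|_\eps^2$ with $c>0$. This is \eqref{eq:mono}, since $\|d\|_\eps\simeq\|e\|_\eps$ and $|d|_\eps\simeq|e|_\eps$ by Lemma~\ref{lem:coeff}\,\ref{c2}.
\end{proof}

\begin{lemma}[Existence and stability]\label{lem:stab}
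For every $\eps\ge0$, problem \eqref{eq:P} has exactly one solution $\tu_\eps$. If $J_\eps v\in W(\cH_\eps)$ and $r=\p_t(J_\eps v)+a_\eps(v,\cdot)$, then
\begin{equation}\label{eq:stab}
\tn{\tu_\eps-v}_\eps\lesssim|w_\eps^0-(J_\eps v)(0)|_\eps+\|r\|_{L^2(0,T;\cH_\eps')}.
\end{equation}
\end{lemma}
\begin{proof}
The substitution $J_\eps\tu_\eps=\mathrm e^{\lambda t}y$ turns the equation into $\p_ty+A(t)y=0$, where
\[
\langle A(t)y,\phi\rangle=\lambda(y,\phi)_\eps+\mathrm e^{-\lambda t}a_\eps(\mathrm e^{\lambda t}y/J_\eps,\phi).
\]
By Lemma~\ref{lem:mono}, $A(t)\colon\cH_\eps\to\cH_\eps'$ is Lipschitz continuous and strongly monotone, and $A(t)0$ is bounded. So \ref{F2} provides a solution.

For any solution $\tu_\eps$, subtract the definition of $r$ from the equation and test with $e=J_\eps(\tu_\eps-v)\in W(\cH_\eps)$. By \ref{F1} and \eqref{eq:mono},
\[
\frac12\frac{\dd}{\dd t}|e|_\eps^2+\alpha\|e\|_\eps^2\le\lambda|e|_\eps^2+\|r\|_{\cH_\eps'}\|e\|_\eps .
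\]
The inequalities of Young and Gronwall yield \eqref{eq:stab}. Taking for $v$ a second solution proves uniqueness.
\end{proof}

\section{Limit passage and the macroscopic model}\label{sec:limit}
We shall apply \eqref{eq:stab} to a function $v$ which is close to $\tu_0$. We first construct it and then estimate its residual.

\subsection{Approximation results for the reference problem}
For $\phi_\eps\in L^2(0,T;\cX_\eps)$, we write $\phi_\eps\rightharpoonup\phi_0$ if the extensions by zero of $\phi_\eps$ and $\nabla\phi_\eps$ converge weakly in $L^2((0,T)\times\Xi_0)$ to $\phi_0$ and $\nabla\phi_0$. In that case $\phi_\eps^\M$ converges weakly in $L^2((0,T)\times\Sigma;H^1(Z_*))^m$, so its traces on $(0,T)\times\Sigma\times\p Z_*$ converge weakly in $L^2$ too.

\begin{lemma}[Convergence of the spaces]\label{lem:spaces}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item\label{s1} For each $v\in\cH_0$, there are $v_\eps\in\cH_\eps$ with $\|v_\eps-v\|_\eps\to0$.
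\item\label{s2} If $\phi_\eps\in L^2(0,T;\cH_\eps)$ and $\tn{\phi_\eps}_\eps\le1$, then $\phi_\eps\rightharpoonup\phi_0$ along a subsequence, where $\phi_0\in L^2(0,T;\cH_0)$ and $\tn{\phi_0}_0\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{s1} With $\ell^\pm(z)=(1\pm z_n)/2$, write $v^\M=v^\circ+\sum_\pm\ell^\pm\gamma_0^\pm v^\pm$. Then $v^\circ\in L^2(\Sigma;H^1(Z_*))^m$ vanishes on both openings. Keeping $v^\circ$ fixed and approximating $v^\pm$ in $H^1(\Omega^\pm)$ approximates $v$ in $\cH_0$. We may therefore assume that $v^\pm\in C^1(\overline{\Omega^\pm})^m$. Take
\[
v_\eps=\Bigl(v^+,\ \Pi_\eps v^\circ+\sum_\pm\ell^\pm\gamma_\eps^\pm v^\pm,\ v^-\Bigr)\in\cH_\eps .
\]
Here $\Pi_\eps v^\circ\to v^\circ$ in $L^2(\Sigma;H^1(Z_*))^m$, while $\gamma_\eps^\pm v^\pm-\gamma_0^\pm v^\pm$ and its $z$-gradient are uniformly $O(\eps)$.

\ref{s2} Choose a subsequence along which the extensions of $\phi_\eps$ and $\nabla\phi_\eps$ converge weakly. Compactly supported test functions show that the second limit is the gradient of the first. Thus $\phi_\eps\rightharpoonup\phi_0\in L^2(0,T;\cX_0)$ and $\tn{\phi_0}_0\le1$. It remains to check the coupling condition, say on $S_*^+$. For every $\eps\ge0$,
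\[
(H-\eps)\,\phi_\eps^+(t,x',\eps)=\int_\eps^H\bigl(\phi_\eps^+-(H-x_n)\p_{x_n}\phi_\eps^+\bigr)\dd x_n ,
\]
so $\phi_\eps^+|_{x_n=\eps}$ tends to $\phi_0^+|_{x_n=0}$ weakly in $L^2((0,T)\times\Sigma)^m$. Next, the trace and Poincar\'e inequalities on the unit cube give
\[
\int_Y\int_Y|v(z',0)-v(y',0)|^2\dd z'\dd y'\lesssim\int_{(0,1)^n}|\nabla v|^2 .
\]
Apply this to $v(y)=\phi_\eps^+(t,\eps(k',1)+\eps y)$, multiply by $\eps^{n-1}$, sum over $k'$ and integrate in time. Since $\phi_\eps^\M=\gamma_\eps^+\phi_\eps^+$ on $S_*^+$, we obtain
\[
\bigl\|\phi_\eps^\M-\phi_\eps^+|_{x_n=\eps}\bigr\|_{L^2((0,T)\times\Sigma\times S_*^+)}^2\lesssim\eps\|\nabla\phi_\eps^+\|_{L^2((0,T)\times\Omega_\eps^+)}^2\le\eps .
\]
Taking weak limits gives $\phi_0^\M=\gamma_0^+\phi_0^+$ on $(0,T)\times\Sigma\times S_*^+$.
\end{proof}

The function with a time derivative is $J_0\tu_0$, so it is natural to approximate it and then divide by $J_\eps$. This alone does not approximate $\nabla\tu_0$ strongly, because $\nabla J_\eps$ converges only weakly. The corrector $c_\eps$ in the next proof removes these oscillations.

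\begin{lemma}[Comparison functions]\label{lem:comp}
Let $\delta>0$, and let $\Phi$ be a polynomial in $t$ with coefficients in $\cH_0$ such that $\|\Phi-J_0\tu_0\|_{W(\cH_0)}\le\delta$. Then there are functions $v_\eps$ with $J_\eps v_\eps\in W(\cH_\eps)$ such that
\begin{gather}
|(J_\eps v_\eps)(0)-\Phi(0)|_\eps+\|\p_t(J_\eps v_\eps)-(\p_t\Phi,\cdot)_\eps\|_{L^2(0,T;\cH_\eps')}\to0,\label{eq:comp1}\\
\limsup_{\eps\to0}\tn{v_\eps-\tu_0}_\eps\lesssim\delta.\label{eq:comp2}
\end{gather}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:spaces}\,\ref{s1}, applied to each coefficient of $\Phi$, gives $\cH_\eps$-valued polynomials $\Phi_\eps$ with $\|\Phi_\eps-\Phi\|_{C^1([0,T];\cX_\eps)}\to0$. Choose $\zeta\in C_{\mathrm c}^\infty((0,T)\times\Sigma\times Z_*)^m$ with $\|\zeta-\tu_0^\M\|_{L^2}\le\delta$, and set
\[
\mu_\eps=J_\eps-J_0,\qquad c_\eps=\Pi_\eps(\mu_\eps\zeta),\qquad v_\eps=\frac{\Phi_\eps+c_\eps}{J_\eps}.
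\]
The functions $\zeta$, $\mu_\eps$ and $c_\eps$ are zero in the bulk. Since $c_\eps$ vanishes near $\p Z_*$, it belongs to $L^2(0,T;\cH_\eps)$. It also vanishes near $t=0$.

For $\phi\in\cH_\eps$, we have $(c_\eps,\phi)_\eps=(\mu_\eps\zeta,\phi)_\eps$. Test Lemma~\ref{lem:coeff}\,\ref{c3}, for $\eps$ and for $0$, with the compactly supported $H^1$ function $\theta\,\zeta\cdot\phi^\M$, where $\theta\in C_{\mathrm c}^\infty(0,T)$. Subtracting and integrating over $\Sigma$ gives
\[
\frac{\dd}{\dd t}(c_\eps,\phi)_\eps=\int_{\Sigma\times Z_*}\Bigl(\mu_\eps\,\p_t\zeta\cdot\phi^\M-(B_\eps-B_0)\cdot\nabla_z(\zeta\cdot\phi^\M)\Bigr).
\]
Hence $c_\eps\in W(\cH_\eps)$ and, by Lemma~\ref{lem:coeff}\,\ref{c1},
\[
\|\p_tc_\eps\|_{L^2(0,T;\cH_\eps')}\lesssim\|\zeta\|_{C^1}\bigl(\|\mu_\eps\|_{L^2}+\|B_\eps-B_0\|_{L^2}\bigr)\to0 .
\]
This proves \eqref{eq:comp1}.

For \eqref{eq:comp2}, by Lemma~\ref{lem:coeff}\,\ref{c2} it suffices to estimate in $\tn{\cdot}_\eps$ the three terms in
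\[
J_\eps(v_\eps-\tu_0)=(\Phi_\eps-J_0\tu_0)+(c_\eps-\mu_\eps\zeta)+\mu_\eps(\zeta-\tu_0).
\]
The first has norm at most $\delta+o(1)$. As $J_\eps$ is constant in $x'$ on each cube, the second equals $J_\eps(\Pi_\eps-I)\zeta-(\Pi_\eps-I)(J_0\zeta)$, which tends to zero because $\Pi_\eps\to I$ strongly. For the third, both $\mu_\eps(\zeta-\tu_0)$ and $\mu_\eps\nabla(\zeta-\tu_0)$ tend to zero in $L^2$ by dominated convergence. The remaining part of its gradient is $(\zeta-\tu_0^\M)\otimes\nabla_z\mu_\eps$, whose $L^2$ norm is $\lesssim\delta$ since $|\nabla_z\mu_\eps|\lesssim1$.
\end{proof}

\subsection{Convergence to the macroscopic reference model}
\begin{theorem}[Macroscopic limit]\label{thm:main}
Assume \ref{H1}--\ref{H6}. There is exactly one $\tu_0\in L^2(0,T;\cH_0)$ with $\p_t(J_0\tu_0)\in L^2(0,T;\cH_0')$ and $(J_0\tu_0)(0)=(U_0^+,J_0(0)\tilde U_{0,0}^\M,U_0^-)$ such that, for all $\phi\in\cH_0$ and almost all $t$,
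\begin{multline}\label{eq:macro}
\langle\p_t(J_0\tu_0),\phi\rangle
+\sum_{j,\pm}\int_{\Omega^\pm}(D_j^\pm\nabla\tu_{j0}^\pm-\tu_{j0}^\pm q_j^\pm)\cdot\nabla\phi_j^\pm
+\sum_j\int_{\Sigma\times Z_*}(K_{j0}\nabla_z\tu_{j0}^\M-\tu_{j0}^\M Q_{j0})\cdot\nabla_z\phi_j^\M\\
=\sum_\pm\int_{\Omega^\pm}f(\tu_0^\pm)\cdot\phi^\pm+\int_{\Sigma\times Z_*}J_0\,g(\tu_0^\M)\cdot\phi^\M-\int_{\Sigma\times N}J_0|F_0^{-\top}\nu|\,h(\tu_0^\M)\cdot\phi^\M .
\end{multline}
The microsolutions exist and are unique, and the whole sequence satisfies
\begin{equation}\label{eq:conv}
\sum_\pm\|\tu_\eps^\pm-\tu_0^\pm\|_{L^2(0,T;H^1(\Omega_\eps^\pm))}+\|\cT_\eps\tu_\eps^\M-\tu_0^\M\|_{L^2((0,T)\times\Sigma;H^1(Z_*))}\to0 .
\end{equation}
\end{theorem}
\begin{proof}
Existence and uniqueness are part of Lemma~\ref{lem:stab}, and \eqref{eq:conv} says that $\tn{\tu_\eps-\tu_0}_\eps\to0$. We first note that
\begin{equation}\label{eq:cons}
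\int_0^Ta_\eps(\tu_0,\phi_\eps)\dd t\to\int_0^Ta_0(\tu_0,\phi_0)\dd t\qquad\text{whenever }\phi_\eps\rightharpoonup\phi_0 .
\end{equation}
Indeed, the functions $K_{j\eps}\nabla\tu_{j0}-\tu_{j0}Q_{j\eps}$, $J_\eps G(\tu_0)$ and $\sigma_\eps h(\tu_0)$ converge strongly in $L^2$, by Lemma~\ref{lem:coeff}\,\ref{c1} and dominated convergence. Each is integrated against a weakly convergent sequence.

Fix $\delta>0$. By \ref{F1}, there is a polynomial $\Phi$ as in Lemma~\ref{lem:comp}. Let $v_\eps$ be the corresponding comparison functions, and put
\[
r_\eps=\p_t(J_\eps v_\eps)+a_\eps(v_\eps,\cdot),\qquad R_\eps=\|r_\eps\|_{L^2(0,T;\cH_\eps')}.
\]
We claim that $\limsup R_\eps\lesssim\delta$. Choose $\phi_\eps\in L^2(0,T;\cH_\eps)$ with $\tn{\phi_\eps}_\eps\le1$ and $R_\eps=\int_0^T\langle r_\eps,\phi_\eps\rangle\dd t$. Pass to a subsequence along which $R_\eps$ tends to its upper limit and $\phi_\eps\rightharpoonup\phi_0$ as in Lemma~\ref{lem:spaces}\,\ref{s2}. By \eqref{eq:comp1}, \eqref{eq:lip} and \eqref{eq:comp2},
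\[
R_\eps\le\int_0^T\bigl[(\p_t\Phi,\phi_\eps)_\eps+a_\eps(\tu_0,\phi_\eps)\bigr]\dd t+C\delta+o(1).
\]
By \eqref{eq:cons}, and because $\phi_0\in L^2(0,T;\cH_0)$ is an admissible test function in $(\mathrm P_0)$, the integral tends to
\[
\int_0^T\bigl[(\p_t\Phi,\phi_0)_0+a_0(\tu_0,\phi_0)\bigr]\dd t=\int_0^T\langle\p_t(\Phi-J_0\tu_0),\phi_0\rangle\dd t\le\delta .
\]
This proves the claim.

For the initial values, \ref{H6}, the embedding in \ref{F1} and \eqref{eq:comp1} give
\[
|w_\eps^0-(J_\eps v_\eps)(0)|_\eps\le|w_\eps^0-w_0^0|_\eps+|w_0^0-\Phi(0)|_0+|\Phi(0)-(J_\eps v_\eps)(0)|_\eps\le C\delta+o(1).
\]
The stability estimate \eqref{eq:stab} now yields $\limsup\tn{\tu_\eps-v_\eps}_\eps\lesssim\delta$. With \eqref{eq:comp2}, we get $\limsup\tn{\tu_\eps-\tu_0}_\eps\lesssim\delta$, and $\delta$ was arbitrary.
\end{proof}

The convergence statements of \cite[Corollary~4.6 and Lemma~4.7]{FGPP} are all contained in the following consequence.

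\begin{cor}[Convergence of the microsolutions]\label{cor:conv}
The following hold for the whole sequence.
\begin{enumerate}[label=(\roman*)]
\item In the bulk, $\chi_{\Omega_\eps^\pm}\tu_\eps^\pm\to\tu_0^\pm$ and $\chi_{\Omega_\eps^\pm}\nabla\tu_\eps^\pm\to\nabla\tu_0^\pm$ strongly in $L^2((0,T)\times\Omega^\pm)$.
\item In the strong two-scale sense, $\tu_\eps^\M\to\tu_0^\M$ in the channels and on the walls, and $\eps\nabla_x\tu_\eps^\M\to\nabla_z\tu_0^\M$ in the channels. Moreover, $\cT_\eps(J_\eps\tu_\eps^\M)\to J_0\tu_0^\M$ in $L^2((0,T)\times\Sigma;H^\beta(Z_*))^m$ for $0\le\beta<1$.
\item We have $|(J_\eps\tu_\eps)(0)-(J_0\tu_0)(0)|_\eps\to0$. If $\phi_\eps\in L^2(0,T;\cH_\eps)$ and $\phi_\eps\rightharpoonup\phi_0$, then
\[
\int_0^T\langle\p_t(J_\eps\tu_\eps),\phi_\eps\rangle\dd t\to\int_0^T\langle\p_t(J_0\tu_0),\phi_0\rangle\dd t .
\]
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) and the first sentence of (ii) follow from \eqref{eq:conv}, \eqref{eq:unfold} and \ref{F3}. By Lemma~\ref{lem:coeff}, the difference $J_\eps\tu_\eps^\M-J_0\tu_0^\M$ tends to zero in $L^2$ and its $z$-gradient is bounded in $L^2$, so interpolation completes (ii). The first statement in (iii) is \ref{H6}. In the second, the left-hand side equals $-\int_0^Ta_\eps(\tu_\eps,\phi_\eps)\dd t$, and we apply \eqref{eq:lip}, \eqref{eq:conv} and \eqref{eq:cons}.
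\end{proof}

Part (iii) applies in particular to the test functions $\phi^\pm(t,x',x_n\mp\eps)$, $\phi^\M(t,x',x/\eps)$ built in \cite{FGPP} from a smooth $\cH_0$-valued $\phi$. After unfolding, they converge to $\phi$ uniformly, together with their gradients.

\subsection{The macroscopic model on the evolving cells}
Finally, we undo the transformation and recover \cite[Corollary~4.16]{FGPP}. Extend $\psi_0$ by the identity in the bulk, and put $N(t,x')=\psi_0(t,x',N)$ and
\[
\Xi(t)=\Omega^+\sqcup\{(x',z):x'\in\Sigma,\ z\in Z_*(t,x')\}\sqcup\Omega^- .
\]
Let $u_0$, $D_{j0}$, $q_{j0}$ and $U_{0,0}$ be the compositions of $\tu_0$, $(D_j^+,\bar D_{j0}^\M,D_j^-)$, $(q_j^+,\bar q_{j0}^\M,q_j^-)$ and $\tilde U_{0,0}$ with $\psi_0^{-1}$.

\begin{cor}[Evolving cell problems]\label{cor:evolving}
The functions $u_0$ and $\nabla u_0$ are square integrable over the evolving domain, and $u_0^\M=\gamma_0^\pm u_0^\pm$ on $(0,T)\times\Sigma\times S_*^\pm$. Let $\phi^\pm\in C^1([0,T]\times\overline{\Omega^\pm})$ and $\phi^\M\in C^1([0,T]\times\overline\Sigma\times\R^n)$ satisfy the same coupling condition and vanish at $t=T$. Then, for each $j$,
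\begin{multline*}
\int_0^T\!\!\int_{\Xi(t)}\bigl[-u_{j0}\p_t\phi+(D_{j0}\nabla u_{j0}-u_{j0}q_{j0})\cdot\nabla\phi-G_j(u_0)\phi\bigr]\\
+\int_0^T\!\!\int_\Sigma\int_{N(t,x')}h_j(u_0^\M)\phi^\M=\int_{\Xi(0)}U_{j0,0}\,\phi(0).
\end{multline*}
\end{cor}
\begin{proof}
The unfolding of $\eps^{-1}(\psi_\eps-\id)$ vanishes on $S_*^\pm$. By \ref{H2}, it converges in $L^2$ together with its $z$-gradient $F_\eps-I$. So $\psi_0=\id$ on $S_*^\pm$, and composition with $\psi_0$ preserves the coupling condition. Square integrability is preserved because $F_0$ and $F_0^{-1}$ are bounded.

Test the $j$th equation of \eqref{eq:macro} with $\tilde\phi=\phi\circ\psi_0$ and integrate by parts in time using \ref{F1}. In the cells, the chain rule gives
\[
J_0\p_t\tilde\phi=J_0(\p_t\phi)\circ\psi_0+B_0\cdot\nabla_z\tilde\phi .
\]
The last term cancels the contribution of $B_0$ to $Q_{j0}$. It remains to change variables by $\psi_0$, whose volume and surface elements are $J_0$ and $\sigma_0$.
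\end{proof}

\begin{rem}[Transmission conditions]
For a smooth solution, integration by parts in Corollary~\ref{cor:evolving} gives the bulk equations in $\Omega^\pm$ and, for each $x'\in\Sigma$, a reaction--diffusion--advection problem in $Z_*(t,x')$. They are linked by $u_0^\M=u_0^\pm|_\Sigma$ on $S_*^\pm$ and by the flux balance
\[
(D_j^\pm\nabla u_{j0}^\pm-u_{j0}^\pm q_j^\pm)\cdot e_n=\int_{S_*^\pm}(D_{j0}^\M\nabla_zu_{j0}^\M-u_{j0}^\M q_{j0}^\M)\cdot e_n\qquad\text{on }(0,T)\times\Sigma ,
\]
where $e_n$ is the $n$th unit vector.
\end{rem}

\section{Conclusion}
The effective model of \cite{FGPP} follows from one stability estimate, the convergence of the unfolded energy spaces, and a corrector for the Jacobian. The same monotonicity inequality gives existence and uniqueness at both scales. Since neighbouring channels are never compared, no control of shifts of the data is required. The argument does rely on the global Lipschitz continuity of the reactions and on the deformation being prescribed. It gives no rate, as none is assumed for the data.

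\appendix
\section{The convergence hypothesis on the channel walls}\label{app:wall}
The following example supports Remark~\ref{rem:hyp} and is not used in the proofs above. It shows that fine wrinkles can enlarge the walls without affecting any limit in the channels.

Let $n=2$, $m=1$, $\eps\le\frac14$ and $Z_*=(\frac14,\frac34)\times(-1,1)$. Fix $0\ne\omega\in C_{\mathrm c}^\infty(0,1)$. In polar coordinates, the twist $(r,\vartheta)\mapsto(r,\vartheta+\omega(r))$ is a smooth area-preserving diffeomorphism of the unit disc which is the identity near the boundary. It multiplies the length of each diameter by
\[
\kappa=\int_0^1\sqrt{1+r^2\omega'(r)^2}\dd r>1 .
\]
Divide the wall segment $\Lambda=\{\frac14\}\times(-\frac12,\frac12)$ into $1/\eps$ equal pieces. Deform $Z$ by a rescaled twist in each disc having one of these pieces as a diameter, and by the identity elsewhere. Let $\psi_\eps$ be this time-independent deformation, scaled by $\eps$ and repeated in every cell. Take unit diffusion matrices, zero advection, zero initial values, $f=g=0$ and $h(u)=\mathrm e^{-u^2}$.

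Then $J_\eps=1$, all shifts of the data vanish, and the unfolded $F_\eps$ is bounded and equals $I$ outside a set of measure $O(\eps)$. So every hypothesis of \cite{FGPP} holds with $\psi_0=\id$, if (T4) is read in the channels only. In particular, $\sigma_0=1$. However, $\sigma_\eps$ is the length element of the deformed wall. It equals $1$ on $N\setminus\Lambda$ and tends weakly-$*$ to $\kappa$ on $\Lambda$.

Testing \eqref{eq:P} with $\phi=1$ and integrating twice in time gives, for every $\eps\ge0$,
\[
\int_0^T\!\!\int_{\Xi_\eps}\tu_\eps=-\int_0^T(T-t)\int_{\Sigma\times N}\sigma_\eps h(\tu_\eps)\dd t .
\]
Suppose that, along a subsequence, $\tu_\eps$ and its wall traces converged in $L^1$ to a solution $\tu_0$ of $(\mathrm P_0)$ and to its trace. Letting $\eps\to0$ and subtracting the identity for $\eps=0$ would give
\[
(\kappa-1)\int_0^T(T-t)\int_{\Sigma\times\Lambda}h(\tu_0)\dd t=0,
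\]
which is impossible because $h>0$. Thus \ref{H3} cannot be omitted, either from Theorem~\ref{thm:main} or from the original result.

\end{document}
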